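\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}^*}
\newcommand{\gp}{\mathfrak p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{theorem1}{Theorem 1}

\title{Isotropy, primes and the class field functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper we give a short proof of the theorem of Connes and
Consani on the covers of the adelic space $X_\Q$ attached to finite abelian
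extensions of $\Q$. We let the Galois group and the scaling flow act together,
and compute the isotropy group of every point for this joint action. The
ramification of the cover, the Frobenius monodromy of the periodic orbits and
their splitting into circles are all read off from this computation.

\paragraph{Mathematics Subject Classification 2020.} 11R37, 11R18, 11R56, 11M55.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper simplifies the proof of the main theorem of \cite{CC2}, which
translates the decomposition of primes in abelian number fields into the
geometry of a flow. The flow is the scaling action of $\R_+^*$ on
$X_\Q=\Q^\times\backslash\A_\Q/\Zh$, and each prime $p$ gives a periodic orbit
$C_p$ of length $\log p$. A finite abelian extension $L$ of $\Q$ is the fixed
field of an open subgroup $W_L$ of $\Zh=\Gal(\Q^{ab}/\Q)$, and so determines a
map
\[
\pi^L:X_\Q^L=\Q^\times\backslash\A_\Q/W_L\longrightarrow X_\Q .
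\]
Let $G=\Gal(L/\Q)$, let $I_p\subset G$ be the inertia group at $p$, and let $R$
consist of $\infty$ and the primes ramified in $L$.

\begin{theorem1}[Connes--Consani]
The maps $\pi^L$ are finite abelian covers of $X_\Q$ and form a contravariant
functor of $L$. They have the following properties.
\begin{enumerate}
\item[(i)] If $L\neq\Q$, then $\pi^L$ is unramified outside a finite set of
places $S$ exactly when $S\supset R$.
\item[(ii)] Over $C_p$ the cover is a principal $G/I_p$-bundle whose monodromy
is the Frobenius class. In particular, for $p\notin R$ it is a principal
$G$-bundle with monodromy the arithmetic Frobenius $\Frob_p$.
\item[(iii)] The connected components of $(\pi^L)^{-1}(C_p)$ correspond
bijectively and $G$-equivariantly to the places $\gp$ of $L$ above $p$. Each is
a circle of length $\log N\gp$.
\end{enumerate}
\end{theorem1}

The hypothesis $L\neq\Q$ in (i) is implicit in \cite{CC2}: the map $\pi^\Q$ is
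the identity and ramifies nowhere. Parts (ii) and (iii) are proved there for
$p\notin R$. The argument below treats all primes alike.

The proof in \cite[\S3]{CC2} consists of several separate computations. One
finds the stabilizers in $G$ of the points with non-zero archimedean component,
and another shows that $\infty$ ramifies. A third, which goes back to
\cite{CC1}, identifies the inverse image of $C_p$ in $\Q^\times\backslash\A_\Q$
with a mapping torus with profinite fiber, and this is then pushed down to
$X_\Q^L$. Functoriality is checked by factoring each morphism, and the ramified
primes are recognized through the relation between local and global class field
theory. The later accounts that we know, \cite[\S1.2]{Mo}, \cite{CC3} and
\cite[\S4.17]{CK}, refer to \cite{CC2} for the theorem.

We work in $X_\Q^L$ throughout, with the group $G\times\R_+^*$ in place of $G$.
This group is a quotient of the idele group, so its isotropy groups are the
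images of those of the ideles acting on the adeles, which are evident. Each
place where an adele vanishes contributes one subgroup. For a prime $p$ it is
generated by $I_p$ and $(F_p,p^{-1})$, where $F_p$ is a Frobenius element. For
$\infty$ it contains $\R_+^*$. The theorem then amounts to the following table.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c}
\textbf{Isotropy in $G\times\R_+^*$} & \textbf{Geometry of the cover}\\ \hline
Its intersection with $G$ & Ramification\\
The element $(F_p,p^{-1})$ & Monodromy of $C_p$\\
The product $(F_p,p^{-1})(1,p)=(F_p,1)$ & Ramification at $\infty$\\
The cosets of its projection to $G$ & Components above $C_p$\\
Its intersection with $\R_+^*$ & Length of a component
\end{tabular}
\end{center}

The ingredients are known, and our contribution is the shorter deduction. The
role of $\Q_v^\times$ as an isotropy group in the adele class space is due to
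Connes \cite{C}. It is recalled in the introduction of \cite{CC2}, and
\cite[Theorem 1.3]{CC3} describes the inverse image of $C_p$ in that space as
the quotient of the idele class group by $\Q_p^\times$. These statements and
\cite[Lemma 3.2]{CC2} are the closest antecedents of Lemma~\ref{isotropy}. The
points that we use to detect ramification at $\infty$ occur, semilocally, among
the strata listed in \cite[\S3]{CC1}. The morphism $\phi$ below is the Artin map
paired with the idelic norm, and Lemma~\ref{local} is the classical
decomposition law of cyclotomic fields, whose proof we include.

\section{Notations}

For a place $v$ of $\Q$ and $x\in\Q_v^\times$, let $\iota_v(x)$ be the idele
equal to $x$ at $v$ and to $1$ elsewhere. We embed $\Q^\times$ diagonally in
$\A_\Q^\times$, the group $\Zh=\prod_p\Z_p^*$ at the finite places, and $\R_+^*$
by $\iota_\infty$. Dividing an idele by the rational number with the same sign
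and the same valuations gives
\begin{equation}\label{ideles}
\A_\Q^\times=\Q^\times\times\Zh\times\R_+^* .
\end{equation}
For an adele $a$ we put $Z(a)=\{v\mid a_v=0\}$. The adele $e_v$ has component
$0$ at $v$ and $1$ elsewhere, and $C_p\subset X_\Q$ is the $\R_+^*$-orbit of the
class of $e_p$.

We use two textbook facts. The first is already needed, apart from its last
sentence, to define $W_L$. We write $\zeta_m$ for a primitive $m$-th root of
unity.

\begin{fact}[{\cite[I.10 and V.1]{N}}]\label{cyclo}
The field $\Q^{ab}$ is the union of the $\Q(\zeta_m)$. Its Galois group is
$\Zh$, with $u$ acting by $\zeta_m\mapsto\zeta_m^u$. The ring of integers of
$\Q(\zeta_m)$ is $\Z[\zeta_m]$.
\end{fact}

As in \cite{CC2}, finite abelian extensions are viewed as subfields of
$\Q^{ab}$, and all field embeddings are allowed as morphisms. We denote by
$\chi:\Zh\to G$ the restriction map, so that $W_L=\ker\chi$. The letter $m$
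stands for any positive integer with $L\subset\Q(\zeta_m)$. Thus $\chi$ factors
through $(\Z/m\Z)^*$.

Let $\gp$ be a prime of $L$ above $p$. Its stabilizer in $G$ is the
decomposition group $D_p$. The inertia group $I_p$ consists of the $g\in G$ with
$g(x)\equiv x \bmod\gp$ for all $x\in\mathcal O_L$. A \emph{Frobenius element}
is a $g\in G$ with $g(x)\equiv x^p \bmod\gp$ for all $x\in\mathcal O_L$. Since
$G$ is abelian, these notions depend only on $p$.

\begin{fact}[{\cite[I, \S\S7--8]{S}}]\label{hilbert}
The group $G$ is transitive on the primes above $p$. The group $D_p/I_p$ is
generated by any Frobenius element and has order $f$, where $N\gp=p^f$. The
prime $p$ is unramified if and only if $I_p=1$, and then $\Frob_p$ is the only
Frobenius element. Restriction to a subfield maps the inertia group onto the
inertia group.
\end{fact}

\section{The joint action on the covers of $X_\Q$}

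Using \eqref{ideles}, we define
\[
\phi:\A_\Q^\times\to G\times\R_+^*,\qquad
\phi(q\,u\,t)=(\chi(u)^{-1},t)\qquad(q\in\Q^\times,\ u\in\Zh,\ t\in\R_+^*).
\]
This morphism is onto and has kernel $\Q^\times W_L$. Hence
$X_\Q^L=\A_\Q/\ker\phi$, and $G\times\R_+^*$ acts on the classes
$[a]=[a]_L\in X_\Q^L$ by
\[
\phi(j)\,[a]=[ja].
\]
The second factor is the scaling flow. Since $\phi^{-1}(G)=\Q^\times\Zh$, the
map $\pi^L$ is the quotient by the finite abelian group $G$. This is what is
meant by a finite abelian cover.

\begin{defn}[{\cite[Definition 3.5]{CC2}}]
The cover $\pi^L$ is \emph{unramified outside $S$} if $[a]$ has trivial
stabilizer in $G$ whenever $Z(a)\cap S=\emptyset$.
\end{defn}

Each orbit of $G\times\R_+^*$ is given its topology as a homogeneous space.
Remark~\ref{conventions} checks that this topology and the action of $G$ are
those of \cite{CC2}.

\begin{lem}\label{isotropy}
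The isotropy group of $[a]$ in $G\times\R_+^*$ is generated by the subgroups
\[
\Gamma_v:=\phi(\iota_v(\Q_v^\times)),\qquad v\in Z(a).
\]
\end{lem}

\begin{proof}
The ideles fixing $a$ form the group
$J=\{j\mid j_v=1\text{ for all }v\notin Z(a)\}$. One has $[ja]=[a]$ if and only
if $jk\in J$ for some $k\in\ker\phi$, so the isotropy group is $\phi(J)$. Now
$\phi$ is trivial on $\prod_{p\nmid m}\Z_p^*$, and modulo this group each
$j\in J$ is a product of finitely many of the $\iota_v(j_v)$, $v\in Z(a)$.
\end{proof}

\subsection{The local groups $\Gamma_v$}

By construction $\Gamma_\infty$ contains $1\times\R_+^*$. For a prime $p$, let
$\tilde p\in\Zh$ have component $1$ at $p$ and component $p$ at every other
prime, and put $F_p=\chi(\tilde p)$.

\begin{lem}\label{local}
The element $F_p$ is a Frobenius element at $p$, and
\[
\Gamma_p=\{(iF_p^{\,n},\,p^{-n})\mid i\in I_p,\ n\in\Z\}.
\]
\end{lem}

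\begin{proof}
The principal idele $p=\iota_p(p)\,\tilde p\,\iota_\infty(p)$ lies in
$\ker\phi$, so $\phi(\iota_p(p))=(F_p,p^{-1})$. As $\Q_p^\times=\Z_p^*\,p^\Z$, it
remains to see that $\chi(\Z_p^*)=I_p$ and that $F_p$ is a Frobenius element.
Both assertions pass to subfields, so we may take $L=\Q(\zeta_m)$.

Write $m=p^km'$ with $p\nmid m'$. In characteristic $p$ the polynomial
$T^{m'}-1$ is separable and $T^{p^k}-1=(T-1)^{p^k}$, so $\zeta_m$ has order $m'$
modulo $\gp$. Since $\mathcal O_L=\Z[\zeta_m]$, the congruences defining inertia
and Frobenius elements need only be tested on $\zeta_m$. Hence $\chi(u)\in I_p$
if and only if $u\equiv1\bmod m'$, that is, if and only if
$\chi(u)\in\chi(\Z_p^*)$. Likewise $\chi(u)$ is a Frobenius element if
$u\equiv p\bmod m'$, which holds for $u=\tilde p$.
\end{proof}

\subsection{Ramification of $\pi^L$}

\begin{proof}[Proof of Theorem 1\,(i)]
Suppose that $S\supset R$ and $Z(a)\cap S=\emptyset$. By the two lemmas, an
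element fixing $[a]$ is a finite product $\prod_p(F_p,p^{-1})^{n_p}$. If it lies
in $G$, then $\prod_p p^{n_p}=1$, so every $n_p$ is zero. Thus $\pi^L$ is
unramified outside $S$.

If $S$ omits a ramified prime $p$, then $Z(e_p)\cap S=\emptyset$ and $[e_p]$ is
fixed by $I_p\neq1$.

If $S$ omits $\infty$, take $m$ divisible by all the primes of $S$. The primes
$p\nmid m$ generate $(\Z/m\Z)^*$ and satisfy $\tilde p\equiv p\bmod m$. As
$G\neq1$, one of them has $F_p\neq1$. Then $Z(e_pe_\infty)=\{p,\infty\}$ is
disjoint from $S$, and $[e_pe_\infty]$ is fixed by
$(F_p,p^{-1})(1,p)=(F_p,1)$.
\end{proof}

\subsection{Monodromy and components over $C_p$}

\begin{proof}[Proof of Theorem 1\,(ii) and (iii)]
The fibers of $\pi^L$ are the $G$-orbits, so $(\pi^L)^{-1}(C_p)$ is the orbit of
$[e_p]$ under $G\times\R_+^*$. By the two lemmas, applied to $L$ and to $\Q$,
the cover over $C_p$ is the map
\begin{equation}\label{orbit}
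(G\times\R_+^*)/\Gamma_p\longrightarrow\R_+^*/p^\Z
\end{equation}
induced by the second projection. Since $\Gamma_p$ is discrete, this is a
covering morphism of Lie groups, with kernel $G/(G\cap\Gamma_p)=G/I_p$. It is
therefore a principal $G/I_p$-bundle. One turn around $C_p$ lifts to the path
$(1,t)y$, $1\le t\le p$, which runs from $y$ to $(1,p)y=(F_p,1)y$. This proves
(ii).

The identity component of $(G\times\R_+^*)/\Gamma_p$ is the image of the open
connected subgroup $\R_+^*$. The projection of $\Gamma_p$ to $G$ is
$\langle I_p,F_p\rangle=D_p$, so the set of components is $G/D_p$. Once a place
$\gp$ above $p$ is chosen, $gD_p\mapsto g\gp$ identifies this $G$-set with the
places above $p$. Finally, $F_p^{\,n}\in I_p$ if and only if $f\mid n$. Hence
$\Gamma_p\cap\R_+^*=p^{f\Z}$, and each component is a circle $\R_+^*/p^{f\Z}$ of
length $\log N\gp$.
\end{proof}

\subsection{The functor}

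\begin{proof}[End of the proof of Theorem 1]
An embedding $\sigma:L\to L'$ is the restriction of some $u\in\Zh$, unique
modulo $W_L$. Since $L=\sigma(L)\subset L'$, one has $W_{L'}\subset W_L$. So
\[
\sigma^*:X_\Q^{L'}\to X_\Q^L,\qquad [a]_{L'}\mapsto[u^{-1}a]_L,
\]
is a well-defined continuous map over $X_\Q$, and it commutes with the action of
the ideles. The identity is the restriction of $1$. If $\sigma':L'\to L''$ is
the restriction of $u'$, then $\sigma'\sigma$ is the restriction of $u'u$. Thus
$\mathrm{id}^*=\mathrm{id}$ and $(\sigma'\sigma)^*=\sigma^*\circ(\sigma')^*$.
\end{proof}

\begin{rem}\label{conventions}\upshape
We compare conventions with \cite{CC2}. This remark is not used in the proof.

(a) The cover is also written there as the quotient of
$(\Q^\times\backslash\A_\Q)\times G$ by $(z,g)\sim(zw,\chi(w)g)$, $w\in\Zh$,
with $G$ acting on the second factor. The map $(z,\chi(u))\mapsto[u^{-1}z]$
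identifies this quotient with $X_\Q^L$. It carries that action of $G$ to ours,
and the morphisms of \cite[Theorem 3.12]{CC2} to the maps $\sigma^*$. This
accounts for the inverse in the definition of $\phi$.

(b) For $p\notin R$, the left side of \eqref{orbit} is $G\times[1,p]$ with
$(g,p)$ glued to $(\Frob_p\,g,1)$. This is the mapping torus of
\cite[Theorem 3.9]{CC2}, with the same topology. The word ``circle'' has to be
understood in this topology. Indeed, if $Z(a)=\{p\}$, then $\Q^\times a$ is dense
in $\{b\in\A_\Q\mid b_p=0\}$ by \cite[Lemma 3.2]{LR}, so the topology that $C_p$
inherits as a subset of $X_\Q$ is indiscrete.
\end{rem}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{CC3}

\bibitem[C]{C} A.~Connes, \emph{Trace formula in noncommutative geometry and the
zeros of the Riemann zeta function}, Selecta Math. (N.S.) \textbf{5} (1999),
29--106.

\bibitem[CC1]{CC1} A.~Connes, C.~Consani, \emph{Knots, primes and the adele
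class space}, arXiv:2401.08401.

\bibitem[CC2]{CC2} A.~Connes, C.~Consani, \emph{Knots, primes and class field
theory}, arXiv:2501.06560.

\bibitem[CC3]{CC3} A.~Connes, C.~Consani, \emph{On the Jacobian of
$\overline{\operatorname{Spec}\Z}$}, arXiv:2602.15941.

\bibitem[CK]{CK} A.~Connes, M.~Khalkhali, \emph{Spectral Frontiers},
arXiv:2612.00194.

\bibitem[LR]{LR} M.~Laca, I.~Raeburn, \emph{The ideal structure of the Hecke
$C^*$-algebra of Bost and Connes}, Math. Ann. \textbf{318} (2000), 433--451;
arXiv:math/9911134.

\bibitem[Mo]{Mo} M.~Morishita, \emph{On a relation between Deninger's foliated
dynamical systems and Connes-Consani's adelic spaces}, arXiv:2508.15971.

\bibitem[N]{N} J.~Neukirch, \emph{Algebraic Number Theory}, Grundlehren Math.
Wiss. 322, Springer, 1999.

\bibitem[S]{S} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Math. 67,
Springer, 1979.

\end{thebibliography}
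\end{document}
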